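\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp Bounds for the Multicolor Size-Ramsey Number of Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\hat R(H,r)$ be the least number of edges of a graph in which every $r$-edge coloring yields a monochromatic copy of $H$. It is known that $\hat R(C_n,r)$ has order $r^2(\ln r)n$ for long even cycles and equals $e^{\Theta(r)}n$ for long odd cycles.

We determine the leading constant in the even case: $\hat R(C_n,r)=(e+o(1))r^2(\ln r)n$ as $r\to\infty$, for all even $n\ge r^8$. We also solve the density version, in which every subgraph with a $1/r$ fraction of the edges must contain $C_n$. There the constant is $6.176\ldots$. Finally, we determine $\hat R(C_{\ell_1},\dots,C_{\ell_r})$ up to an absolute constant factor for long cycles of arbitrary lengths and parities.
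\end{abstract}

\section{Introduction}
We write $G\to(H_1,\dots,H_r)$ if every coloring of $E(G)$ with colors $1,\dots,r$ contains, for some $i$, a copy of $H_i$ in color $i$. The \emph{size-Ramsey number} $\hat R(H_1,\dots,H_r)$, introduced by Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS}, is the least number of edges of such a graph $G$. It is denoted by $\hat R(H,r)$ when every $H_i$ equals $H$. We also write $G\to_\gamma H$ if every subgraph of $G$ with at least $\gamma e(G)$ edges contains $H$, and $\hat R_\gamma(H)$ for the least number of edges of such a graph. Clearly $\hat R(H,r)\le\hat R_{1/r}(H)$.

Beck \cite{Beck} proved that paths have linear size-Ramsey numbers, and Haxell, Kohayakawa and \L uczak \cite{HKL} did the same for cycles. The first explicit bounds for cycles, which also cover cycles of different lengths, are due to Javadi, Khoeini, Omidi and Pokrovskiy \cite{JKOP}. Javadi and Miralaei \cite{JM} then showed that
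\begin{align*}
\Omega(r^2)n&\le\hat R(C_n,r)\le O(r^{120}\ln^2r)n&&\text{for even }n,\\
\Omega(2^r)n&\le\hat R(C_n,r)\le O(r^22^{16r^2})n&&\text{for odd }n.
\end{align*}
For large even $n$, they proved their upper bound for $\hat R_{1/r}(C_n)$ as well. Brada\v{c}, Dragani\'c and Sudakov \cite{BDS} improved the two upper bounds to $O(r^{102})n$ and $e^{O(r)}n$ for large $n$, and Javadi, Kohayakawa and Miralaei \cite{JKM} lowered the exponent $102$ to $34$. For paths, Beke, Li and Sahasrabudhe \cite{BLS} proved a lower bound $\Omega(r^2\ln r)n$, matching the upper bound of Krivelevich \cite{Kr}. Most recently, Wang and Wang \cite{WW} showed that $\hat R(C_n,r)=\Theta(r^2\ln r)n$ for even $n\ge200\ln r$. The constant in their upper bound is $2\cdot10^{10}$.

In this paper we find the exact constants. Let
\[
h(x)=x\ln x-x+1,\qquad \kappa=\min_{x>1}\frac{x^2}{h(x)}=6.176\ldots .
\]
We prove (Theorems \ref{thm:density} and \ref{thm:even}) that, as $r\to\infty$, uniformly for even $n\ge r^8$,
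\[
\hat R(C_n,r)=(e+o(1))\,r^2(\ln r)\,n,\qquad
\hat R_{1/r}(C_n)=(\kappa+o(1))\,r^2(\ln r)\,n .
\]
Since $\kappa>e$, an argument that uses only the largest color class, as in \cite{JM,WW}, cannot give the first formula.

Our third result concerns an arbitrary list of lengths $\ell_1,\dots,\ell_r$. Suppose that $s$ of them are odd, and let $n_0$ be the largest odd one ($n_0=0$ if $s=0$). Let $n_1\ge\dots\ge n_t$ be the even ones, and put
\begin{equation}\label{eq:LD}
L=n_0+n_1+\dots+n_t,\qquad \lambda_i=\ln\frac{eL}{in_i}\ge1,\qquad D=r+\sum_{i=1}^t\frac{\ln i}{\lambda_i}.
\end{equation}
We prove (Theorem \ref{thm:general}) that
\[
\hat R(C_{\ell_1},\dots,C_{\ell_r})=\Theta(4^sLD),
\]
with absolute implied constants, provided that every length is at least $C(r+\ln L)^8$. In particular, $\hat R(C_n,r)=\Theta(r4^r)n$ for odd $n\ge C'r^8$. The answer is sensitive to the distribution of the even lengths. For $s=0$, it has order $nr\ln^2r/\ln\ln r$ if $n_i=\Theta(n/i)$, and order $nr$ if $n_i=\Theta(n/i^2)$. We do not determine the leading constant for odd cycles, and we have not optimized the exponent $8$.

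Our colorings develop the idea of Beke, Li and Sahasrabudhe \cite{BLS}, in which each vertex joins the best of many random sets of size less than $n/2$. For the upper bounds, we place $C_n$-free graphs inside a small family of sparse graphs and take a union bound over this family. Here we use breadth-first search layers, as in \cite{Ver,WW}, the joined pairs of \cite{JM}, and a form of \L uczak's connected matching method \cite{Luc}. The description of odd colors by words in $\{0,1,*\}$ follows Jenssen and Skokan \cite{JS}.

\subsection{Conventions and Notations}
We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$. The set $N(S)=N_G(S)$ is the union of the neighborhoods of the vertices of $S$, and it may meet $S$. In a rooted tree, a vertex counts as its own ancestor and descendant. Implied constants are absolute unless a subscript or the text says otherwise. An event holds \emph{whp} if its probability tends to $1$ as $r\to\infty$. We omit roundings that do not affect the estimates.

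\section{Tools}
If $X$ is binomial with mean at most $\nu$, then $\mathbb E e^{\theta X}\le\exp(\nu(e^\theta-1))$ for $\theta>0$. Markov's inequality gives Chernoff's bound $\mathbb P(X\ge x\nu)\le e^{-\nu h(x)}$ for $x>1$. Together with a union bound, it also gives the following.

\begin{lemma}\label{lem:union}
Let $\mathcal F$ be a family of graphs on subsets of $[N]$, each with at most $a$ edges, and let $\theta,z>0$. With probability at least $1-e^{-z}$, every member of $\mathcal F$ contains at most $(\ln|\mathcal F|+z+pe^\theta a)/\theta$ edges of $G(N,p)$.
\end{lemma}

We use the embedding method of Friedman and Pippenger \cite{FP} and Haxell \cite{Hax}, with removal of leaves as in \cite{DKN}. Let $F\subseteq G$ have maximum degree at most $3$. Put $c_F(v)=3-d_F(v)$ for $v\in V(F)$, and $c_F(v)=2$ otherwise. For a positive integer $m$, call $F$ \emph{$m$-good} if
\[
|N_G(S)\setminus V(F)|\ge\sum_{v\in S}c_F(v)\qquad\text{whenever }|S|\le m.
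\]
The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:embed}
Let $F$ be $m$-good.
\begin{enumerate}
\item It remains $m$-good if we delete a vertex of degree one, or add an edge of $G$ between two of its vertices of degree at most two.
\item Suppose that $|N_G(S)\setminus V(F)|>3|S|$ whenever $m<|S|\le2m$. Then a new leaf can be attached to any vertex of $F$ of degree at most two so that the result is $m$-good.
\end{enumerate}
\end{lemma}

\begin{definition}
A graph is \emph{$k$-thin} if each of its nonempty subgraphs $F$ has a vertex set $S$ with $1\le|S|\le k$ and $|N_F(S)|\le20|S|$.
\end{definition}

Thinness is preserved by taking subgraphs, by taking vertex-disjoint unions and by increasing $k$. A graph whose components have at most $k$ vertices is $k$-thin.

\begin{lemma}\label{lem:bags}
If $F$ is $k$-thin, then there are at most $\lceil|F|/k\rceil$ vertex sets, each of size at most $42k$ and of total size at most $21|F|$, such that every edge lies inside one of them.
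\end{lemma}
\begin{proof}
Repeatedly remove a set $S$ as in the definition, and record $S\cup N(S)$ in the current graph. Divide the removed sets into groups of total size between $k$ and $2k$, except that the last group may be smaller. For each group, take the union of the recorded sets.
\end{proof}

We also need the standard ball-growing argument (see \cite{Awe}).

\begin{lemma}\label{lem:carve}
Let $0<\gamma<1$, and let $H$ have at most $N$ vertices, linearly ordered. One can delete at most $\gamma N$ vertices so that, in each remaining component, all vertices are within distance $\lceil2\gamma^{-1}\ln N\rceil$ of its first vertex.
\end{lemma}
\begin{proof}
Grow a ball around the first vertex until the next layer is at most $\gamma$ times as large as the ball. The radius $j$ satisfies $(1+\gamma)^j\le N$. Delete that layer, set the ball aside and repeat.
\end{proof}

The next lemma gives the rough structure of a graph with one forbidden cycle length.

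\begin{lemma}\label{lem:structure}
There is a constant $C_0$ with the following property. Let $0<\gamma<1$, $N\ge3$ and $n\ge C_0\gamma^{-5}\ln^3N$. Every $C_n$-free graph $H$ with at most $N$ vertices has a set $Z$ of at most $10\gamma N$ vertices such that the following holds.
\begin{enumerate}
\item If $n$ is even, then $H-Z$ is a union of three $2n$-thin graphs.
\item If $n$ is odd, then $V(H)\setminus Z$ has a partition $X_0\cup X_1\cup X_*$ with no edges between $X_*$ and $X_0\cup X_1$, where $H[X_*]$ is a union of three $2n$-thin graphs and the components of $H[X_0]$ and $H[X_1]$ have at most $\sqrt n$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\rho=\lceil2\gamma^{-1}\ln N\rceil$ and $k=(\rho+1)/\gamma$, so that $n>6\rho k^2$. We delete vertices in three rounds.

First apply Lemma \ref{lem:carve}, and let $T$ be a breadth-first forest of the remaining graph, rooted at the first vertex of each component. Delete the set $Y$ of vertices with more than $k$ descendants in $T$. Each depth contains at most $N/k$ of them, so $|Y|\le\gamma N$. Call the components of $T-Y$ \emph{twigs}. Each twig has at most $k$ vertices.

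Next apply Lemma \ref{lem:carve} with the vertices ordered by depth in $T$, and let $T'$ be a corresponding breadth-first forest. Let $Y'$ be the set of vertices with more than $k^2$ descendants in $T'$. Delete all twigs meeting $Y'$. They contain at most $k|Y'|\le\gamma N$ vertices.

Finally apply Lemma \ref{lem:carve} once more. In total we have deleted at most $5\gamma N$ vertices.

Let $F$ be a remaining component. Let $B$ be the tree of $T'$ containing $V(F)$, with root $z$ and layers $L_0,L_1,\dots$. By the choice of the order, no proper $T$-ancestor of $z$ lies in $B$. Call a connected graph $R\subseteq F$ \emph{expanding} if $|N_R(S)|>20|S|$ whenever $1\le|S|\le2n$. It has \emph{type I} if it lies in one layer $L_j$, and \emph{type II} if all its edges join $L_j$ to $L_{j+1}$ for some $j$.

Suppose that $R$ has one of these types, and fix $x\in V(R)\cap L_j$. Since $|R|>2n>k^2$, we have $z\in Y'$, so the twig of $z$ was deleted. Call a path $P$ in $H$ from $z$ to $x$ \emph{usable} if it has at most $6\rho$ edges, meets $Y'\cap V(B)$ only in $z$, and contains at most $12$ of the $R$-neighbors of any vertex of $R$.

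\begin{claim}\label{clm}
If $P$ is usable, then $R$ has type II and $\ell=n-j-e(P)$ is odd.
\end{claim}

To see this, let $R'=R-(V(P)\setminus\{x\})$. Then $|N_{R'}(S)\setminus\{x\}|>8|S|$ for $1\le|S|\le2n$. Take a complete binary tree of height $\lceil\log_2n\rceil$, and prolong it at the root by a path so that its height becomes $\ell$. This tree has at most $5n$ vertices. By Lemma \ref{lem:embed} with $m=n$, it embeds in $R'$ with root $x$. If the claim fails, its leaves at depth $\ell$, of which there are at least $n$, all lie in $L_j$. The vertices of $P-z$ have at most $6\rho k^2<n$ descendants in $B$. So for one of these leaves $u$, the path in $B$ from $u$ to $z$ meets $P$ only in $z$. It also meets $R$ only in $u$. We obtain a cycle of length $e(P)+\ell+j=n$, a contradiction. This proves the claim.

The path in $T$ from $z$ to $x$ is usable. Indeed, its vertices other than $z$ are proper ancestors of $z$, vertices of $Y$, or vertices of the twig of $x$. Moreover, a vertex of $R$ has at most three neighbors on any path of $T$ along which the depth is monotone. Hence type I does not occur, and the edges of $F$ inside layers form a $2n$-thin graph. If type II does not occur either, then the edges between $L_j$ and $L_{j+1}$ form two $2n$-thin graphs, according to the parity of $j$.

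Suppose that $n$ is even. If $H$ is bipartite, then $e(P)\equiv j\pmod 2$, so type II does not occur and what remains is a union of two $2n$-thin graphs. In general, the remaining edges between layers form a bipartite graph, and we repeat the whole procedure on it. This proves the first part.

Suppose that $n$ is odd. Let $X_*$ be the union of the components $F$ in which type II does not occur. Split the other remaining vertices into $X_0$ and $X_1$ by the parity of their depth in $T$. It suffices to show that every edge $vw$ inside $X_0$ or $X_1$ has both ends in one twig.

Suppose not, and take $R,x,z$ as above for the component $F$ containing $vw$. Let $Q$ be a shortest path in $F$ from $x$ to a $T$-ancestor of $v$ or $w$. By symmetry, assume that it ends at an ancestor $y$ of $v$. Then $y$ lies in the twig of $v$. The twigs of $z,v,w$ are distinct and no ancestor of $z$ lies in $F$. So, with the usual notation for concatenating subpaths, both
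\[
zTyQx\qquad\text{and}\qquad zTwvTyQx
\]
are paths. Each is covered by $Q$ and at most three monotone paths of $T$, and a vertex of $F$ has at most three neighbors on $Q$. As before, both paths are usable. Their lengths have different parities, because $v$ and $w$ have the same depth. This contradicts Claim \ref{clm}.
\end{proof}

For the lower bounds we use two elementary colorings.
\begin{itemize}
\item[(C1)] Colors whose forbidden cycle lengths sum to $\Lambda$ suffice for all edges meeting a set of at most $\Lambda/4$ vertices. Indeed, a color forbidding $C_\ell$ can take all edges meeting $\lceil\ell/2\rceil-1$ given vertices.
\item[(C2)] If we repeatedly delete vertices of degree at most $f$, then the deleted edges split into $f$ forests.
\end{itemize}
Our main coloring is given by the next lemma. For a finite set $Y$ of integers, put $w(Y)=\max Y-\min Y+1$. Given $\eps,k,n$, call $Y$ \emph{light} if
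\[
|Y|\ln\frac{(2+\eps)w(Y)}{n}\le(1-\eps)\ln k .
\]

\begin{lemma}\label{lem:light}
Let $0<\eps\le1/2$ and $n\ge k\ge k_0(\eps)$, and let $G$ be a graph whose vertices are integers. Suppose that each vertex $v$ has a list of at most $(1-\eps)k$ light subsets of $N(v)$, lying in pairwise disjoint intervals. Then there is a set $X$ of at most $|G|/\ln^2k$ vertices such that the edges joining the vertices outside $X$ to their listed sets can be $k$-colored with no monochromatic cycle of length at least $n$.
\end{lemma}
\begin{proof}
Implied constants may depend on $\eps$. Put $b=\lceil n/2\rceil-1$ and $\delta=\eps/20$. A \emph{region} is an interval of $w_j=\lceil(1+\delta)^jb\rceil$ integers starting at a multiple of $\lfloor\delta w_j\rfloor$, where $j\ge0$ and $w_j\le kn$. Each integer lies in $O(\ln k)$ regions.

Assign to each listed set $Y$ a shortest region $W$ containing it. One exists since $w(Y)\le kn/2$. If $|W|>b$, then $|W|\le(1+3\delta)w(Y)$. In this case lightness gives $(b/|W|)^{|Y|}\ge k^{\eps-1}$ and $|Y|=O(\ln k)$, and no other set of the same list is assigned to $W$. Merge the sets of a list that are assigned to the same region of size $b$. Now the sets listed by $v$ have distinct regions. For each of them, $Y\cup\{v\}$ meets $O(\ln^2k)$ regions. (A region meeting a region of size $b$ contains one of its ends.)

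Independently for each color and each region, declare the region \emph{active} with probability $\pi=\ln^{-6}k$, and choose a uniformly random $b$-subset of it, its \emph{block}. A listed set is \emph{caught} if its region is active and it lies in the block. For the sets of one list these events are independent, and each has probability at least $\pi k^{\eps-1}/2\ge q:=k^{\eps/2-1}$.

Process the colors in turn. In each color, every vertex $v$ considers the first of its unserved sets $Y$ that is caught, if there is one. If no other active region meets $Y\cup\{v\}$, then $Y$ is \emph{served}: the uncolored edges from $v$ to $Y$ receive this color. In this case label $v$ and the vertices of $Y$ by the region of $Y$. Within one color, no vertex gets two different labels. So all edges of a monochromatic component meet a single block, and its cycles have length at most $2b<n$.

Conditioned on which set $v$ considers, each other region is active with probability at most $\pi$. So if $x$ sets of $v$ are unserved, the next color serves one with probability at least $(1-e^{-xq})(1-O(\ln^{-4}k))$. Imagine an unlimited supply of colors. Since $1/(1-e^{-xq})\le1+1/(xq)$, the expected number of colors wasted by $v$ before its list is exhausted is
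\[
O\Big(\sum_{x=1}^k\Big(\frac1{xq}+\frac1{\ln^4k}\Big)\Big)=O\Big(\frac{k}{\ln^4k}\Big).
\]
By Markov's inequality, $v$ wastes more than $\eps k$ colors with probability at most $\ln^{-2}k$. Let $X$ be the set of such vertices, in an outcome where $|X|$ is at most its expectation.
\end{proof}

\section{Multicolor size-Ramsey number of even cycles}
Throughout this section, $r$ is sufficiently large in terms of all fixed parameters, and $n\ge r^8$ is even. We first refine Lemma \ref{lem:structure} so that no constant factor is lost.

Fix $0<\alpha<1/100$. Following \cite{JM}, two disjoint vertex sets of size $b$ are \emph{$\alpha$-joined} if there is an edge between any two subsets of size at least $\alpha b$, one from each set. The following elementary regularity lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:partition}
There is $q=q(\alpha)$ such that every graph whose order $w$ is divisible by $q$ has a partition into at most $q$ equal parts with the following property. All but $\alpha w^2$ pairs of vertices lie between two distinct parts that either are $\alpha$-joined or have no edge between them.
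\end{lemma}

\begin{definition}
A \emph{gadget} of width $b\ge n/q$ is a bipartite graph such that both sides have between $(1-\alpha)b$ and $b$ vertices, there is an edge between any two sets of size at least $\alpha b$ in opposite sides, and $|N(S)|\ge\frac{1-2\alpha}{2\alpha}|S|$ for every set $S$ of size at most $\alpha b$ in one side.
\end{definition}

By \cite[Lemma 3.2]{JM}, every $\alpha$-joined pair of sets of size $b\ge n/q$ contains a gadget of width $b$. Given a family of vertex-disjoint gadgets in a graph, a \emph{link} is a path of length one or two between two different gadgets whose middle vertex, if any, lies in no gadget of the family. Two gadgets are \emph{adjacent} if there are at least $\sqrt n$ vertex-disjoint links between them.

\begin{lemma}\label{lem:link}
Let $H$ have at most $10rn$ vertices and maximum degree at most $r^{5/4}$. Suppose that $Q_1,\dots,Q_g$ are vertex-disjoint gadgets in $H$ whose adjacency graph is connected and whose widths satisfy $(2-50\alpha)\sum b_i\ge n$. Then $H$ contains $C_n$.
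\end{lemma}
\begin{proof}
Note that $g\le10qr$. For each edge of a spanning tree of the adjacency graph, choose two links that have the same length and end in the same sides of the two gadgets. Since $gr^{5/2}=o(\sqrt n)$, we can do this greedily so that all chosen links are at pairwise distance at least three in $H$. An Euler tour of the doubled tree pairs up the ends of the links in each gadget. If $g=1$, take instead one edge of $Q_1$ as the only link, and pair its ends.

Joining all pairs by disjoint paths inside their gadgets will produce a cycle. The parity of each path is determined by the sides of its ends, and the choice of the links makes the cycle even. Since $g\ln n=o(n)$, we can prescribe path lengths of these parities, each at least $4\log_2(10rn)$, so that the cycle has length $n$ and the lengths in $Q_i$ sum to at most $(2-49\alpha)b_i$.

It remains to find the paths in one gadget $Q$ of width $b$. Put $m=2\lceil\alpha b\rceil$, and let $F$ be the edgeless graph on the ends of links in $Q$. Each vertex of $Q$ has at most one neighbor in $F$. A set $S$ with $|S|\le m$ has a subset in one side of size between $|S|/3$ and $\alpha b$, so
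\[
|N_Q(S)\setminus V(F)|\ge\frac{1-2\alpha}{6\alpha}|S|-|S|\ge3|S|.
\]
Thus $F$ is $m$-good. If $|S|>m$, then $N_Q(S)$ has more than $(1-2\alpha)b$ vertices in one side. So the second part of Lemma \ref{lem:embed} applies as long as $F$ has at most $(1-15\alpha)b$ vertices in each side.

To join a pair $x,y$ by a path of length $\ell$, put $a=\lceil\log_2(\alpha b)\rceil$. Attach to $y$ a complete binary tree of height $a$. Attach to $x$ a path of length $\ell-2a-1$ followed by another such tree. The two sets of leaves have size at least $\alpha b$ and lie in opposite sides, so some edge joins them. Add this edge, and delete, leaf by leaf, the new vertices that are not on the resulting path. By Lemma \ref{lem:embed}, $F$ is still $m$-good, and we pass to the next pair. At all times, the paths occupy at most $(1-24\alpha)b$ vertices of each side and the two trees occupy at most $8\alpha b$ vertices, as required.
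\end{proof}

The next lemma gives both upper bounds.

\begin{lemma}\label{lem:host}
Fix $\eta>0$. Let $rn\le N\le10rn$, $\frac{\ln r}{10n}\le p\le\frac{10\ln r}{n}$ and $\mu=p\binom N2$. There is a family $\mathcal F$ of at most $r^{(1+\eta)N}$ graphs on $[N]$, each with at most $(1+\eta)Nn/2$ edges, such that whp $G=G(N,p)$ has a subgraph $G'$ with the following properties.
\begin{enumerate}
\item Both $e(G)$ and $e(G')$ equal $(1+o(1))\mu$.
\item Every $C_n$-free subgraph of $G'$ has all but at most $\eta\mu/r$ of its edges in one member of $\mathcal F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\alpha$ sufficiently small in terms of $\eta$. A \emph{pattern} on a set $W\subseteq[N]$ is a graph obtained by partitioning $W$ into at most $q$ classes and making some classes and some pairs of classes complete. There are at most $(O_\alpha(r))^w$ patterns on sets of a given size $w\ge n$. Hence there are at most $(O_\alpha(r))^T$ sequences of patterns on sets of size at least $n$ and total size at most $T$.

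Let $\mathcal F$ consist of those unions of such sequences, with $T=(1+3\sqrt\alpha)N$, that have at most $(1+\eta)Nn/2$ edges. Then $|\mathcal F|\le r^{(1+\eta)N}$. Let $\mathcal F'$ consist of the unions of at most $3N/n$ patterns, each with $84n$ vertices and at most $2\alpha(84n)^2$ edges. Then $\ln|\mathcal F'|=O(N\ln r)$, and each member has $O(\alpha Nn)$ edges. Note that $\mu/r=\Theta(N\ln r)$. By Lemma \ref{lem:union} with $\theta=\ln(1/\alpha)$ and $z=N$, whp every member of $\mathcal F'$ contains at most $O(N\ln r/\theta)\le\eta\mu/(2r)$ edges of $G$.

Obtain $G'$ by deleting all edges at vertices of degree more than $2pN$. The expected number of deleted edges is $o(\mu)$ by Chernoff's bound, so the first property holds whp. Also $2pN\le r^{5/4}$. Let $H\subseteq G'$ be $C_n$-free.

\begin{claim}\label{clm:pattern}
Let $H'\subseteq H$ and $|W|\ge n$. Then the edges of $H'$ inside $W$ lie in a pattern on $W$ with at most $2\alpha|W|^2+(1+O(\alpha))|W|n/2$ edges. If $H'$ contains no gadget, the second term can be omitted.
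\end{claim}

To prove the claim, add fewer than $q$ isolated vertices and apply Lemma \ref{lem:partition}, obtaining $k$ parts of size $b\ge n/q$. Take the pattern formed by all parts and all pairs of parts with an edge between them. We only need to bound the contribution of the $\alpha$-joined pairs, and there are none if $H'$ has no gadget. Put $g=\lceil n/((2-50\alpha)b)\rceil$. Suppose that the graph of $\alpha$-joined pairs contains a path on $2g$ parts. Its alternate edges give $g$ disjoint gadgets. Consecutive gadgets are adjacent, since there is a matching of size at least $(1-2\alpha)b$ between them. This contradicts Lemma \ref{lem:link}. By the Erd\H{o}s--Gallai theorem \cite{EG}, a $k$-vertex graph with no path on $2g$ vertices has at most $(g-1)k$ edges. So the joined pairs contribute at most $(g-1)kb^2\le kbn/(2-50\alpha)$ edges, which proves the claim.

Take a maximal family of vertex-disjoint gadgets in $H$, and let $A$ be the union of their vertex sets. Let $Z$ be given by Lemma \ref{lem:structure} with $\gamma=\alpha/r$. For every two nonadjacent gadgets, add to $Z$ the vertices of a maximal family of disjoint links between them. This adds $O_\alpha(r^2\sqrt n)=o(N/r)$ vertices. Thus $Z$ meets $O(\alpha\mu/r)\le\eta\mu/(2r)$ edges of $H$.

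The graph $H-Z-A$ contains no gadget. By Lemma \ref{lem:bags}, its edges lie inside at most $3N/n$ sets, which we may enlarge to size $84n$. By Claim \ref{clm:pattern}, it lies in a member of $\mathcal F'$.

It remains to place in a member of $\mathcal F$ the graph $H_1$ formed by the edges of $H-Z$ that meet $A$. All links that avoid $Z$ join adjacent gadgets. So the gadgets meeting a component $F$ of $H_1$ lie in one component of the adjacency graph, and Lemma \ref{lem:link} gives $|A\cap V(F)|\le2n$. Split $V(F)\setminus A$ into sets of size $\lceil n/\sqrt\alpha\rceil$ and one smaller, possibly empty, set. Add $A\cap V(F)$ to each of them. Over all $F$, these sets have total size at most $(1+2\sqrt\alpha)N$, and every edge of $H_1$ lies inside one of them.

By merging small sets and enlarging at most one, we may assume that all sizes lie between $n$ and $2n/\sqrt\alpha$ and sum to at most $(1+3\sqrt\alpha)N$. The patterns given by Claim \ref{clm:pattern} then have at most $(1+O(\sqrt\alpha))Nn/2$ edges in total. Their union belongs to $\mathcal F$.
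\end{proof}

We can now prove the two main results of this section, starting with the density version.

\begin{theorem}\label{thm:density}
As $r\to\infty$, uniformly for even $n\ge r^8$, we have $\hat R_{1/r}(C_n)=(\kappa+o(1))r^2(\ln r)n$.
\end{theorem}
\begin{proof}
\emph{Upper bound.} Let $x=4.92\ldots$ attain the minimum defining $\kappa$. Fix a small $\delta>0$ and a much smaller $\eta>0$. Apply Lemma \ref{lem:host} with
\[
N=(1+\delta)xrn,\qquad p=\frac{2(1+\delta)\ln r}{h(x)n},
\]
and put $\nu=(1+\eta)pNn/2$. A member of $\mathcal F$ contains at least $x\nu$ edges of $G$ with probability at most $e^{-\nu h(x)}=r^{-(1+\delta)(1+\eta)N}$. So whp this happens for no member. Then every $C_n$-free subgraph of $G'$ has at most
\[
x\nu+\frac{\eta\mu}{r}=\Big(\frac{1+\eta}{1+\delta}+\eta+o(1)\Big)\frac\mu r<\frac{e(G')}{r}
\]
edges. Since $\mu\le(1+\delta)^3\kappa r^2(\ln r)n$, the upper bound follows.

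\emph{Lower bound.} Fix $\delta>0$ and a much smaller $\eps>0$. Suppose that $G\to_{1/r}C_n$, where $G$ has $m\le(\kappa-\delta)r^2(\ln r)n$ edges and $N$ vertices, none isolated. Considering a spanning forest shows that $N\le2m/r$. Put $b=n/2-1$. Any $b$ vertices meet fewer than $m/r$ edges, so any $j_0=\lfloor\eps r\rfloor b$ vertices meet at most $\eps m$ edges.

Order the vertices $v_1,\dots,v_N$ so that $v_j$ has minimum degree, say $d_j$, in $G[v_1,\dots,v_j]$. Put $p_i=\max\{d_j/j:\max(i,j_0)\le j\le N\}$. This sequence is nonincreasing, so
\begin{equation}\label{eq:sqrt}
(1-\eps)m\le\sum_{j>j_0}jp_j\le(1+o(1))\sum_{i<j}\sqrt{p_ip_j}\le\Big(\frac12+o(1)\Big)\Big(\sum_i\sqrt{p_i}\Big)^2 .
\end{equation}
Choose $O_\eps(\ln\ln r)$ integers $w\in[j_0,N]$ so that each integer $j\in[j_0,N]$ satisfies $j\le w\le(1+\eps)j$ for one of them. For each $w$, create $r^{1-\eps}$ empty blocks of \emph{scale} $w$. Each vertex $v_i$ independently joins at most one block, and it joins a given block of scale $w\ge i$ with probability $(1-\eps)b/w=O_\eps(1/r)$. These probabilities sum to $o(1)$, and whp all blocks have size at most $b$.

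Put $\nu_i=(1-3\eps)p_in/2$ and $y_i=\sqrt{(1-2\eps)\kappa\nu_i\ln r}$. We claim that if $\nu_i\ge\ln^{-3}r$, then whp some block contains at least $y_i$ neighbors of $v_i$.

For every $j\ge i$, the vertex $v_i$ has at least $d_j$ neighbors among $v_1,\dots,v_j$. So for some scale, the number of its neighbors in each block is binomial with mean at least $\nu_i$. If $\nu_i\ge8\ln r$, then $y_i\le0.9\nu_i$, and whp a single block suffices. Otherwise put $k=\lceil\max(y_i,\nu_i)\rceil$. Since $h(x)\le x^2/\kappa$ for $x\ge1$,
\[
\nu_ih(k/\nu_i)\le\frac{y_i^2}{\kappa\nu_i}+\ln\frac{k}{\nu_i}\le(1-2\eps+o(1))\ln r .
\]
A Poisson variable of mean $\nu_i$ equals $k$ with probability at least $e^{-\nu_ih(k/\nu_i)}/(e\sqrt k)$. After lowering the success probability so that the mean is $\nu_i$, our binomial distribution is within $O_\eps(\ln r/r)$ of this Poisson distribution in total variation. Thus each block of this scale succeeds with probability at least $r^{-1+2\eps-o(1)}$. The counts in these $r^{1-\eps}$ blocks are multinomial and hence negatively associated. The claim follows.

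Now join each vertex that lies in no block to its neighbors in a block containing the most of them. If all blocks have size at most $b$, the resulting graph is $C_n$-free. The vertices with $\nu_i<\ln^{-3}r$ contribute $o(N)=o(m/r)$ to $\sum y_i$. By taking expectations and using \eqref{eq:sqrt}, we find a $C_n$-free subgraph with at least
\[
(1-o(1))\sum_iy_i-o(m/r)\ge(1-O(\eps))\sqrt{\kappa mn\ln r}>m/r
\]
edges, a contradiction.
\end{proof}

\begin{theorem}\label{thm:even}
As $r\to\infty$, uniformly for even $n\ge r^8$, we have $\hat R(C_n,r)=(e+o(1))r^2(\ln r)n$.
\end{theorem}
\begin{proof}
\emph{Upper bound.} Fix a small $\delta>0$ and a much smaller $\eta>0$. Apply Lemma \ref{lem:host} with $N=ern$ and $p=2(1+\delta)\ln r/(en)$, so that $\mu=(1+\delta+o(1))rN\ln r$. Suppose that $G'$ is as in that lemma and has an $r$-coloring with no monochromatic $C_n$. Then all but at most $2\eta e(G)$ edges of $G$ lie in a union of $r$ members of $\mathcal F$.

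Such a union contains at most a $(1+2\eta)/e$ fraction of all pairs of vertices. Condition on $e(G)=m=(1+o(1))\mu$. The probability that some union contains that many edges of $G$ is at most
\[
r^{(1+\eta)rN}\binom{m}{\lfloor2\eta m\rfloor}\Big(\frac{1+2\eta}{e}\Big)^{(1-2\eta)m}
\le\exp\big(-(\delta-O(\eta\ln(1/\eta)))\,rN\ln r\big)=o(1).
\]
Hence $\hat R(C_n,r)\le(1+\delta+o(1))er^2(\ln r)n$.

\emph{Lower bound.} Fix $0<\eps<1/20$, on which implied constants may depend. We color an arbitrary graph with $m\le(1-12\eps)er^2(\ln r)n$ edges. Reserve $\lceil\eps r\rceil$ colors for each of (C1) and (C2), and let $k$ be the number of other colors. Set aside the $\eps rn/8$ vertices of largest degree, and apply (C2) to the rest. The remaining graph has maximum degree $O(r\ln r)$ and minimum degree more than $\eps r$. So it has $O(rn\ln r)$ vertices.

Number these vertices $1,2,\dots$ in order of nonincreasing degree. Cut them into $O(r/\ln r)$ intervals $V_1,V_2,\dots$ of size $u=n\lceil\ln^2r\rceil$, the last possibly shorter. If $d_a$ is the largest degree in $V_a$, then
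\begin{equation}\label{eq:degrees}
u\sum_ad_a\le2m+ud_1=2m+o(r^2n).
\end{equation}

For each vertex $v$ and each $c$, split $N(v)\cap V_c$ from left to right into light sets, closing a set $Y$ when the next neighbor would turn it into a set $Y^+$ that is not light. Let $f_c(v)$ be the number of sets obtained. For each set $Y$ except the last, we have $n/3<w(Y^+)\le u$, and so $|Y^+|=\Omega(\ln r/\ln\ln r)$. The inequality $\ln x\le x/e$ gives $|Y^+|w(Y^+)>\frac{1-\eps}{2+\eps}en\ln k$. Therefore
\[
|Y|\,(w(Y^+)-1)\ge Q:=(1-2\eps)\frac{en\ln r}{2}.
\]
The numbers $w(Y^+)-1$ sum to at most $u$. Using the Cauchy--Schwarz inequality for the second bound, we get
\[
f_c(v)=O(\ln^2r),\qquad f_c(v)\le1+\sqrt{u|N(v)\cap V_c|/Q}.
\]

Independently for each pair $a\ne c$, make $V_a$ responsible for $V_c$ with probability $\theta_{ac}=d_c/(d_a+d_c)$, and otherwise make $V_c$ responsible for $V_a$. Each interval is also responsible for itself. A vertex $v\in V_a$ lists its light sets in all intervals for which $V_a$ is responsible. Thus every edge is listed by at least one of its ends. By the Cauchy--Schwarz inequality, the bound $d_a\theta_{ac}^2\le d_c/4$ and \eqref{eq:degrees}, the expected length of the list of $v$ is at most
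\[
o(r)+\Big(\frac{ud_a}{Q}\sum_{c\ne a}\theta_{ac}^2\Big)^{1/2}\le o(r)+\sqrt{\frac{m}{2Q}}\le(1-5\eps+o(1))r.
\]
Its variance is $O(r\ln^2r)$. So it exceeds $(1-4\eps)r\le(1-\eps)k$ with probability $O(\ln^2r/r)$.

Fix an outcome in which this happens for $o(rn)$ vertices, and empty their lists. Apply Lemma \ref{lem:light}, whose exceptional set also has $o(rn)$ vertices. Every uncolored edge now meets one of these $o(rn)$ vertices or one of the $\eps rn/8$ vertices set aside. So (C1) completes the coloring.
\end{proof}

\section{Multicolor size-Ramsey number of cycles of arbitrary lengths}
We use the notation \eqref{eq:LD}. Since the even lengths are nonincreasing,
\begin{equation}\label{eq:lambda}
\lambda_j\le\lambda_i+\ln2\le2\lambda_i\qquad\text{for }i/2<j\le i.
\end{equation}
Call the $t$ even colors, together with one color of length $n_0$ if $s\ge1$, the \emph{inner} colors. Their lengths sum to $L$. For the lower bound, the other odd colors will split the graph into parts, and the inner colors will be used inside the parts. The first two lemmas give two ways of doing this. The exchange step in the first is in the spirit of Chv\'atal and Szemer\'edi \cite{CS}.

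\begin{lemma}\label{lem:vertex}
There is $c>0$ such that the following holds for all integers $k\ge s\ge1$ and $K=2^{s-1}$. The vertices of any graph with at most $csK^2k$ edges can be split into $K$ sets, each inducing a graph whose components have at most $k$ vertices.
\end{lemma}
\begin{proof}
Call a set with this property \emph{scattered}. We use induction on $s$. By taking $c$ small, we may assume that $s$ exceeds a large absolute constant. Put $m=csK^2k$. Use $K/4$ sets for the $Kk/4$ vertices of largest degree. The rest of the graph has maximum degree at most $\Delta=8m/(Kk)=8csK$.

We claim that, while at least $m/8$ edges remain, the remaining graph has a scattered set $S$ whose degree sum $\operatorname{vol}(S)$ is at least $k\Delta=8m/K$. Removing $S$ deletes at least $4m/K$ edges. So after at most $K/4$ such steps, fewer than $m/8\le c(s-1)(K/2)^2k$ edges remain, and induction finishes the proof.

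Let $S$ be a scattered set of maximum degree sum, and suppose that $\operatorname{vol}(S)<k\Delta$. The vertices $v$ with more than $64d(v)/K$ neighbors in $S$ have degree sum at most $m/8$. So the other vertices outside $S$ have degree sum at least $m/4-m/8-8m/K\ge m/16$. The positive degrees fall into at most $3s$ dyadic intervals. Hence, for some $1\le d\le\Delta$, there is a set $W$ of at least $m/(48s\Delta)=Kk/(384s)$ of these vertices, all with degrees in $[d,2d)$.

Let $S'$ contain each vertex of $S$ independently with probability $d/(8\Delta)$. Call $v\in W$ \emph{free} if $N(v)\cap S\subseteq S'$. This has probability at least
\[
\Big(\frac d{8\Delta}\Big)^{128d/K}=\exp\Big(-1024cs\,\frac d\Delta\ln\frac{8\Delta}{d}\Big)\ge K^{-1/2}.
\]
Given that $v$ is free, the expectation of $\operatorname{vol}(S')$ is at most $kd/8+128d\Delta/K\le kd/4$, since $s\le k$. So $\operatorname{vol}(S')<kd$ with conditional probability at least $1/2$. It follows that in some outcome $\operatorname{vol}(S')<kd$ and at least $|W|K^{-1/2}/2\ge k$ vertices are free. Replacing $S'$ by $k$ free vertices gives a scattered set of larger degree sum, a contradiction.
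\end{proof}

\begin{lemma}\label{lem:inner}
There is $c>0$ such that, if $n_t\ge t\ge1$ and $D'=D-s$, then every graph with at most $cLD'$ edges can be colored with the inner colors without creating a forbidden cycle.
\end{lemma}
\begin{proof}
We have $t\le D'\le t(1+\ln t)$. For bounded $t$ and small $c$, (C1) suffices, so assume that $t$ is large. Reserve for (C1) the inner odd color, if any, and the even colors whose index $i$ is odd. They can handle $L/8$ vertices. Reserve for (C2) the even colors with $i\equiv2\pmod4$. Set aside the $L/32$ vertices of largest degree and apply (C2). In the remaining graph all degrees lie between $t/5$ and $64cD'$, so there are at most $20cL\ln t$ vertices. Number them in order of nonincreasing degree.

Let $\mathcal K$ be the set of powers of two in $[\sqrt t,t]$. For each $k\in\mathcal K$, we apply Lemma \ref{lem:light} with parameters $1/2$, $k/8$ and $n_k$, using the $k/8$ colors with $k/2<i\le k$ and $4\mid i$. We show that each vertex $v$ can place all its earlier neighbors in its lists for these applications.

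Write the degree of $v$ as $d=D'/\sigma$, where $\sigma\ge1/(64c)$ is large. Its earlier neighbors lie in $[1,\sigma L]$. For $k\in\mathcal K$, cut this range into $k/32$ intervals of size at most $40\sigma L/k$, and put
\[
y_k=\Big\lfloor\frac{\ln t}{10\lambda_k\ln\sigma}\Big\rfloor.
\]
We have $\ln(100\sigma L/(kn_k))\le2\lambda_k\ln\sigma$ and $\frac15\ln t\le\frac12\ln(k/8)$. So every set of at most $y_k$ vertices in one interval is light. Hence any set of at most $ky_k/32$ earlier neighbors splits into at most $k/16$ light sets lying in disjoint intervals, which form an admissible list.

By \eqref{eq:lambda}, $D'\le2t+\sum_{k\in\mathcal K}2k\ln t/\lambda_k$. Since $t\le5d$, we obtain
\[
\sum_{k\in\mathcal K}\frac{ky_k}{32}\ge\frac{D'-2t}{640\ln\sigma}-\frac t{16}\ge\Big(\frac{\sigma-10}{640\ln\sigma}-1\Big)d\ge d,
\]
as required. The $O(\ln t)$ exceptional sets contain $O(cL)$ vertices in total. We add them to the vertices set aside and finish by (C1).
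\end{proof}

For the upper bound, each even color needs its own value of $\theta$ in Lemma \ref{lem:union}.

\begin{lemma}\label{lem:weights}
There are $\theta_1,\dots,\theta_t\ge1/2$ such that $\sum_in_ie^{\theta_i}=O(L)$ and $\sum_i\ln(eL/n_i)/\theta_i=O(D)$.
\end{lemma}
\begin{proof}
Let $k$ be the largest integer with $k\ln(ek)\le D$, and let $I$ be the set of indices $i\le k$ with $\lambda_i\le\ln(ei)$. Put $\theta_i=1/2$ for $i\in I$, and $\theta_i=\lambda_i/2$ otherwise. Since $\ln(eL/n_i)=\lambda_i+\ln i$, the second sum is at most $4k\ln(ek)+2D\le6D$.

In the first sum, $I$ contributes $O(L)$, and each $i\notin I$ contributes $eLe^{-\lambda_i/2}/i$. For $i\le k$ outside $I$, this is $O(Li^{-3/2})$. For $i>k$, \eqref{eq:lambda} gives
\[
D\ge\sum_{i/2<j\le i}\frac{\ln(ej)}{\lambda_j}\ge\frac{i\ln(ei)}{8\lambda_i},
\]
so $\lambda_i\ge i/(8(k+1))$. These indices contribute at most $\frac{eL}{k+1}\sum_{i\ge1}e^{-i/(16(k+1))}=O(L)$.
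\end{proof}

\begin{theorem}\label{thm:general}
There are absolute constants $c,C>0$ such that, if $r\ge2$ and $\ell_1,\dots,\ell_r\ge C(r+\ln L)^8$, then
\[
c\,4^sLD\le\hat R(C_{\ell_1},\dots,C_{\ell_r})\le C\,4^sLD .
\]
\end{theorem}
\begin{proof}
\emph{Lower bound.} Put $K=2^{\max(s-1,0)}$. Given a partition of a graph into $K$ parts, label the parts by binary words. Color each edge between parts with a non-inner color, according to the first position in which the labels differ. These color classes are bipartite, so it remains to color each part with the inner colors.

If $s\ge1$, then Lemma \ref{lem:vertex} with $k=\lfloor L/4\rfloor$, followed by (C1) in each component, gives the lower bound $\Omega(4^sLs)$.

Bollob\'as and Scott \cite{BS} proved that a graph with $m$ edges has a bipartition in which each class spans at most $m/4+\sqrt{m/32+1/256}-1/16$ edges. This is at most $(\sqrt m/2+1/4)^2$. By iteration, there is a partition into $K$ parts, each spanning at most $(\sqrt m/K+1/2)^2$ edges. If $t\ge1$, Lemma \ref{lem:inner} now gives the lower bound $\Omega(4^sL(D-s))$. The larger of the two bounds is $\Omega(4^sLD)$.

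\emph{Upper bound.} Let $A$ be a large integer constant, and take $C$ large in terms of $A$. Let $G=G(N,p)$ with $N=16\cdot2^sAL$ and $p=D/L$. For a set $U$ of size $M\ge k$, let $\mathcal B(U,k)$ be the family of unions of at most $2M/k$ cliques, each on at most $84k$ vertices of $U$. Its members have $O(Mk)$ edges, and $\ln|\mathcal B(U,k)|=O(M\ln(eM/k))$. By Lemma \ref{lem:bags}, every $k$-thin graph on $U$ lies in a member of $\mathcal B(U,k)$.

For $0\le\omega\le s$, put $M=(\omega+1)AL$ and form the following list of pairs $(k,\theta)$:
\begin{itemize}
\item three copies of $(2n_i,\theta_i)$ for each $1\le i\le t$, with $\theta_i$ from Lemma \ref{lem:weights};
\item $s$ copies of $(\sqrt L,\frac14\ln L)$;
\item $2\omega$ copies of $(2L,1)$.
\end{itemize}
Summing over this list and using $s\le L^{1/4}$, we have
\[
\sum ke^\theta=O((\omega+1)L),\qquad\sum\frac{\ln(eM/k)}{\theta}=O\big(D\ln((\omega+1)A)\big).
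\]
An \emph{$\omega$-cover} on an $M$-set $U$ is a union of one member of $\mathcal B(U,k)$ for each entry of the list.

Group the entries according to the integer $j\ge-1$ with $2^j\le\theta<2^{j+1}$. For each group, apply Lemma \ref{lem:union}, with $2^j$ in place of $\theta$ and $z=M$, to the unions arising from this group over all $M$-sets $U$. Now $\ln\binom NM=O(MD)$ and $\sum_j2^{-j}\le4$. So, except with probability $O(re^{-M})$, every $\omega$-cover contains $O(MD(\omega+\ln A))$ edges of $G$. On the other hand, by the lower-tail Chernoff bound and a union bound, except with probability $e^{-M}$ every $M$-set spans at least $pM^2/8=(\omega+1)AMD/8$ edges. Since $A$ is large, we can fix $G$ with at most $pN^2=O(A^24^sLD)$ edges so that, for every $\omega$ and every $M$-set $U$, no $\omega$-cover on $U$ contains $G[U]$.

Suppose that $G$ has a coloring with no forbidden cycle. Apply Lemma \ref{lem:structure} to each color with $\gamma=1/(20r)$. This is allowed because $\ln N=O_A(r+\ln L)$. At least $N/2$ vertices survive all deletions. Each survivor gets a word in $\{0,1,*\}^s$ that records its class in each odd color.

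Since $\sum_{\omega\ge0}2^{-\omega/2}<4$, there is $\omega$ such that at least $2^{-\omega/2}N/8$ survivors have exactly $\omega$ stars. Each of their words can be completed to $2^\omega$ binary words. So some binary word completes the words of at least $2^{\omega/2-s}N/8\ge(\omega+1)AL=M$ of them. Let $U$ consist of $M$ such vertices.

On $U$, the even color $i$ is a union of three $2n_i$-thin graphs. In each odd color, $U$ misses $X_0$ or $X_1$. So on $U$ this color is the union of one $\sqrt L$-thin graph and three $2L$-thin graphs on $U\cap X_*$. Over all odd colors, the latter graphs have $3\omega M$ vertices in total. By Lemma \ref{lem:bags}, their edges lie inside sets of size at most $84L$ and total size at most $63\omega M$. These can be merged into at most $\lceil63\omega M/(84L)\rceil\le2\omega M/L$ sets of size at most $168L$, which give $2\omega$ members of $\mathcal B(U,2L)$. Thus $G[U]$ lies in an $\omega$-cover, a contradiction.
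\end{proof}

\appendix
\section{Proofs of Lemmas \ref{lem:embed} and \ref{lem:partition}}\label{app}
\begin{proof}[Proof of Lemma \ref{lem:embed}]
Put $f(S)=|N_G(S)\setminus V(F)|-\sum_{v\in S}c_F(v)$. Adding an edge inside $V(F)$ does not decrease $f$. Attaching a leaf $a$ to $w$ changes $f(S)$ by $\mathbf 1_{w\in S}-\mathbf 1_{a\in N(S)}\le0$, so deleting a leaf does not decrease $f$ either. This proves the first part.

For the second part, note that $f$ is submodular, nonnegative for $|S|\le m$ and positive for $m<|S|\le2m$. Call $S$ \emph{tight} if $|S|\le m$ and $f(S)=0$. If $S$ and $S'$ are tight, then $f(S\cup S')\le0$, so $S\cup S'$ is tight. Let $w$ be the given vertex, and let $S^*$ be the union of all tight sets avoiding $w$. Since $f(S^*)=0\le f(S^*\cup\{w\})$ and $c_F(w)\ge1$, the vertex $w$ has a neighbor $a\notin V(F)\cup N(S^*)$. Attaching $a$ to $w$ decreases $f$ by at most one, and it does not decrease $f$ on any tight set.
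\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:partition}]
Start with $\lceil1/\alpha\rceil$ equal parts, so that at most $\alpha w^2/2$ pairs of vertices lie inside parts. Call a pair of parts \emph{bad} if it has an edge but is not $\alpha$-joined. Suppose that there are currently $k$ parts of size $b$, and that the bad pairs cover more than $\alpha w^2/2$ pairs of vertices. In each bad pair, choose two subsets of size at least $\alpha b$ with no edge between them. These subsets divide each part into at most $2^k$ atoms.

List each part atom by atom, and cut it into $\lceil2^{k+1}/\alpha\rceil$ equal consecutive pieces. These pieces are the new parts. At most $\alpha b/2$ vertices of an old part lie in pieces meeting more than one atom. So the number of pairs of vertices lying between parts with no edge between them grows by at least $\alpha^3w^2/8$. The process therefore stops within $4/\alpha^3$ steps. The successive numbers of parts depend only on $\alpha$, and we take $q$ to be a common multiple of them.
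\end{proof}

\end{document}
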